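\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Infinite gaps with collapses]{Infinite gaps at singular cardinals of uncountable cofinality with collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Col}{Col}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
Assume GCH, let $\eta$ be regular, and let $\kappa$ be the supremum of $\eta$ many strong cardinals above $\eta$. For every $0<\zeta<\eta^+$ we force $\kappa$ to be a strong limit, equal to $\eta^{+\eta}$, with $2^\kappa=\kappa^{+\zeta+1}$, and we collapse no cardinal above $\kappa$. This extends Jirattikansakul's theorem from finite gaps to all gaps below $\eta^+$. We also determine the whole continuum function. For $\kappa=\aleph_{\omega_1}$, the gaps on a club are the least ones permitted by the Galvin--Hajnal theorem, and GCH holds outside the intervals that they span. The same method makes the $\omega_1$-th fixed point of the $\aleph$-function a strong limit whose power exceeds any prescribed fixed point of index below $\omega_2$.
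\end{abstract}
\maketitle

\section{introduction}

A singular strong limit cardinal $\theta$ violates the \emph{Singular Cardinal Hypothesis (SCH)} if $2^\theta>\theta^+$. By Silver's theorem, such a violation is never isolated when $\theta$ has uncountable cofinality. Galvin and Hajnal \cite{GH} made this quantitative: the gap between $\theta$ and $2^\theta$ is bounded by the rank of the function which lists the gaps below $\theta$.

On the side of consistency, Shelah \cite{Shelah} showed from a supercompact cardinal that the power of a strong limit $\aleph_\omega$ can be $\aleph_{\alpha+1}$ for any infinite $\alpha<\omega_1$, and that the power of a strong limit $\aleph_{\omega_1}$ can be $\aleph_{\alpha+1}$ for any uncountable $\alpha<\omega_2$. Gitik and Magidor \cite{GM92} obtained the first of these results from a strong cardinal, with GCH below $\aleph_\omega$. Segal \cite{Segal} carried their method over to uncountable cofinality, and Merimovich \cite{MerGap} used it to get a fixed finite gap everywhere. In all of these constructions the cardinal in question is regular in the ground model.

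Gitik \cite{Gitik19} introduced a forcing with overlapping extenders which blows up the power of a cardinal that already is singular, of any cofinality $\eta$. Jirattikansakul \cite{Jir} interleaved it with collapses. He turned the cardinal into $\eta^{+\eta}$ and obtained any \emph{finite} gap there. Benhamou and Sinapova \cite{BS} have since combined his forcing, for gap two, with stationary reflection. We remove the restriction to finite gaps, and we control the continuum function everywhere.

Throughout, $\eta$ is an infinite regular cardinal, and $\langle\kappa_\alpha:\alpha<\eta\rangle$ is an increasing sequence of cardinals above $\eta^+$. Put $\bk_0=\eta^+$, $\bk_\alpha=\sup_{\beta<\alpha}\kappa_\beta$ for $0<\alpha\le\eta$, and $\kappa=\bk_\eta$. For a regular $\lambda>\kappa^+$, our hypothesis is:
\begin{itemize}
\item[$(*)_\lambda$] For each $\alpha<\eta$ there is a short extender $E_\alpha$ with critical point $\kappa_\alpha$, whose ultrapower map $j_\alpha:V\to M_\alpha$ satisfies $j_\alpha(\kappa_\alpha)>\lambda$, $H(\lambda)\subseteq M_\alpha$ and $\langle E_\beta:\beta<\alpha\rangle\in M_\alpha$.
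\end{itemize}
If the $\kappa_\alpha$ are strong, then $(*)_\lambda$ holds for every $\lambda$: choose the extenders one after the other. A \emph{filtration} of an ordinal $0<\zeta<\eta^+$ is a continuous $\subseteq$-increasing sequence $\langle y_\alpha:\alpha<\eta\rangle$ of sets of size less than $\eta$, with union $\zeta$ and with $0\in y_0$. For uncountable $\eta$, the map $\beta\mapsto\ot(y_\beta)$ is the $\zeta$-th canonical function.

\begin{thm}\label{main}
Assume GCH. Let $0<\zeta<\eta^+$, let $\langle y_\alpha:\alpha<\eta\rangle$ be a filtration of $\zeta$, and assume $(*)_\lambda$ for $\lambda=\kappa^{+\zeta+1}$. Then there is a generic extension which adds no subsets of $\eta^+$, preserves all cardinals and cofinalities above $\kappa$, and satisfies the following.
\begin{enumerate}
\item $\kappa=\eta^{+\eta}$, $\kappa$ is a strong limit, and $2^\kappa=\kappa^{+\zeta+1}$.
\item For each limit $\beta<\eta$, $\bk_\beta$ is a strong limit, and $2^{\bk_\beta}=\bk_\beta^{+\ot(y_\beta)+1}$.
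\item If $\bk_\beta\le\theta<2^{\bk_\beta}$ for some limit $\beta\le\eta$, then $2^\theta=2^{\bk_\beta}$. Every other infinite cardinal $\theta$ satisfies $2^\theta=\theta^+$.
\end{enumerate}
\end{thm}

\begin{thm}\label{fixed}
Assume GCH. Let $0<\zeta<\eta^+$, let $\chi$ be the $\zeta$-th fixed point of the $\aleph$-function above $\kappa$, and assume $(*)_{\chi^+}$. Then there is a generic extension which adds no subsets of $\eta^+$ and preserves all cardinals and cofinalities above $\kappa$, in which $\kappa$ is a strong limit, $\kappa$ is the supremum of the first $\eta$ fixed points above $\eta$, and $2^\kappa=\chi^+$.
\end{thm}

Some comments are in order. With $\zeta=n-1$ and $y_\alpha=\zeta$, Theorem \ref{main} gives the cardinal arithmetic of \cite[Theorem 1]{Jir}. It adds clause (3), which fails in \cite{Jir} at the cardinals $\kappa_\alpha^+$. The hypotheses differ slightly. We ask for $H(\lambda)\subseteq M_\alpha$ where \cite{Jir} asks that $M_\alpha$ compute cardinals correctly, and we need no functions representing $\kappa$ or the $E_\beta$.

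For $\eta=\omega_1$, Theorem \ref{main} gives $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+\zeta+1}$, and $2^{\aleph_\beta}=\aleph_{\beta+\ot(y_\beta)+1}$ for club many $\beta$. These are the smallest values possible modulo the club filter, and the bound $\zeta<\omega_2$ cannot be relaxed (Remark \ref{optimal}). The value of $2^{\aleph_{\omega_1}}$ by itself is Shelah's result, and for $\eta=\omega$ the resulting arithmetic is that of \cite{GM92}. To our knowledge, for uncountable $\eta$ it is new that all gaps below $\eta^+$ can be obtained from strong cardinals, at a cardinal which is singular in the ground model, and with the minimal continuum function.

For $\eta=\omega_1$, Theorem \ref{fixed} concerns the $\omega_1$-th fixed point. If this cardinal is a strong limit, its power is below the $\omega_4$-th fixed point by a theorem of Shelah, and below the $\omega_2$-th if there is no inner model with a strong cardinal (see \cite[Sections 3 and 6]{GitikICM}). Theorem \ref{fixed} produces powers cofinal in the $\omega_2$-th fixed point. We know of no earlier result of this kind.

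Several ingredients are borrowed. Reflecting the lower part of a condition by an object chosen higher up is from \cite{Gitik19}, and objects are from \cite{MerPrikry}. Collapses guided by conditions in the ultrapower are from \cite{GitikCol,Jir}. The extra closed factor in the inductive proof of the Prikry property is from \cite{Jir}. Large Cohen parts, kept apart from the coordinates being measured, are from \cite{GM94}. Sparing a growing small set of cardinals at successive stages goes back to \cite{Shelah,GM92}. Our forcing differs from that of \cite{Jir} in three ways. Objects are elementary embeddings, so they reflect arbitrary collapses, and integration becomes a form of \L o\'s's theorem. Only limit coordinates reflect the part below them, which is what preserves GCH. Finally, an Easton-style argument replaces the chain condition, which is no longer available.

The paper is organized as follows.
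\begin{itemize}
\item In Section \ref{prelim} we derive a system of measures from $(*)_\lambda$.
\item In Section \ref{forcing} we define the forcing and factor it.
\item In Section \ref{prikry} we prove the Prikry property.
\item In Section \ref{preserve} we prove the preservation lemmas and describe the collapses.
\item In Section \ref{arith} we compute the continuum function and prove the theorems.
\end{itemize}

\section{preliminaries}\label{prelim}

GCH holds in the ground model $V$. We write $q\le p$ when $q$ is stronger. A poset is $\theta$-closed if decreasing sequences of length less than $\theta$ have lower bounds. Limit ordinals are nonzero, and $\lfloor\alpha\rfloor$ is the largest ordinal $\le\alpha$ which is zero or a limit.

\begin{defn}\label{system}
We define \emph{systems of length $\delta$} by recursion on $\delta\le\eta$. Such a system is a pair $\cS=(\lambda,\langle\CC_\alpha,U_\alpha:\alpha<\delta\rangle)$, where the \emph{height} $\lambda>\bk_\delta^+$ is regular, and (S1)--(S3) below hold for every $\alpha<\delta$.
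\begin{enumerate}
\item[(S1)] $\cS\res\alpha$ is a system, and $\CC_\alpha\subseteq H(\lambda)$ is a $\bk_\alpha^+$-closed poset.
\end{enumerate}
Let $\fA_\alpha=\fA(\cS\res\alpha,\CC_\alpha)$ be $(H(\lambda),\in)$, expanded by constants for $\bk_0$ and $\langle\kappa_\beta:\beta<\alpha\rangle$ and by predicates coding $\cS\res\alpha$ and $\CC_\alpha$.
\begin{itemize}
\item An \emph{$\alpha$-point} is a structure $e=\fA(\cS_e,\CC_e)$, where $\cS_e$ is a system of length $\alpha$ and height $\lambda_e<\kappa_\alpha$, and $\CC_e\subseteq H(\lambda_e)$ is a $\bk_\alpha^+$-closed poset.
\item An \emph{$\alpha$-domain} is a $d\prec\fA_\alpha$ of size $\bk_\alpha$ with $\bk_\alpha+1\subseteq d$.
\item A \emph{$d$-object} is an elementary embedding $\mu$ of $d$ into a specified $\alpha$-point $e(\mu)$, which is the identity on $\bk_\alpha+1$.
\end{itemize}
\begin{enumerate}
\item[(S2)] $U_\alpha$ assigns to each $\alpha$-domain $d$ a $\kappa_\alpha$-complete ultrafilter $U_\alpha(d)$ on the $d$-objects. If $d\subseteq d'$, then $\mu\mapsto\mu\res d$ projects $U_\alpha(d')$ to $U_\alpha(d)$.
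\item[(S3)] (Integration.) Suppose $x_\mu\in H(\lambda_{e(\mu)})$ is given for $U_\alpha(d)$-almost all $\mu$. Then there is $x\in H(\lambda)$ such that for every $\alpha$-domain $d'\supseteq d\cup\{x\}$, we have $\mu(x)=x_{\mu\restriction d}$ for $U_\alpha(d')$-almost all $\mu$.
\end{enumerate}
\end{defn}

Let $d$ be an $\alpha$-domain. For each point $e$ there are at most $\lambda_e^{\bk_\alpha}=\lambda_e$ many $d$-objects $\mu$ with $e(\mu)=e$. So there are at most $\kappa_\alpha$ many $d$-objects in all. If $x\in d$ and $|x|\le\bk_\alpha$, then $x\subseteq d$, and $\mu(x)=\mu[x]$ for every $d$-object $\mu$. If $\alpha$ is a limit, this applies to $V_{\bk_\alpha}$, and by induction on rank $\mu$ is the identity on $V_{\bk_\alpha}$.

\begin{lemma}\label{exists}
Assume $(*)_\lambda$. For $\alpha<\eta$, let $\CC_\alpha\subseteq H(\lambda)$ be a $\bk_\alpha^+$-closed poset, with $\langle\CC_\beta:\beta\le\alpha\rangle\in M_\alpha$. Then there is a system of length $\eta$ and height $\lambda$ with these posets. Moreover, any property with parameters in $V_{\kappa_\alpha}$ which $\fA_\alpha$ has in $M_\alpha$ holds of $e(\mu)$ for $U_\alpha(d)$-almost all $\mu$.
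\end{lemma}

\begin{proof}
We define $U_\alpha$ by recursion. For an $\alpha$-domain $d$ we have $j_\alpha(d)=j_\alpha[d]$. Let $\mathrm{mc}(d)=(j_\alpha\res d)^{-1}$, with target $\fA_\alpha$, and put
\[X\in U_\alpha(d)\iff\mathrm{mc}(d)\in j_\alpha(X).\]
We check that $\mathrm{mc}(d)$ is a $j_\alpha(d)$-object in $M_\alpha$. It is elementary and fixes $\bk_\alpha+1$. It belongs to $M_\alpha$, since it equals $b\circ j_\alpha(b)^{-1}$ for a bijection $b:\bk_\alpha\to d$, and $b\in H(\lambda)$.

For $\beta<\alpha$, a $\beta$-domain $d$ and a bijection $b:\bk_\beta\to d$, we have
\[X\in U_\beta(d)\iff(\fA_\beta,b)\in j_\beta\big(\{(e(\mu),\mu\circ b):\mu\in X\}\big).\]
The set in braces is a subset of $V_{\kappa_\beta}$. On such sets $j_\beta$ agrees with the ultrapower map of $M_\alpha$ by $E_\beta$. Hence $M_\alpha$ can carry out the recursion below $\alpha$, and $\fA_\alpha\in M_\alpha$. The clauses of Definition \ref{system} for $\cS\res\alpha$ quantify only over $H(\lambda)$, so they hold in $M_\alpha$. As $\lambda<j_\alpha(\kappa_\alpha)$, $\fA_\alpha$ is an $\alpha$-point in $M_\alpha$.

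Now (S2) and the last assertion are immediate. For (S3), take $x=j_\alpha(\mu\mapsto x_\mu)(\mathrm{mc}(d))$. Then $x\in H(\lambda)$ and $\mathrm{mc}(d')(j_\alpha(x))=x$.
\end{proof}

\section{the forcing}\label{forcing}

Fix a system $\cS$ of limit length $\delta$ and height $\lambda$. We define a poset $\PP=\PP(\cS)\subseteq H(\lambda)$. The definitions and proofs in this section and the next go by induction on $\delta$, for all systems simultaneously.

\begin{defn}
Let $\ell<\delta$ be zero or a successor, and let $\gamma=\lfloor\ell\rfloor$. A \emph{stem} of length $\ell$ is a sequence $s=\langle r,\langle e_\alpha,c_\alpha,h_\alpha:\gamma\le\alpha<\ell\rangle\rangle$ such that:
\begin{itemize}
\item $e_\alpha$ is an $\alpha$-point, $c_\alpha\in\CC_{e_\alpha}$, and $h_\alpha\in\Col(\lambda_{e_\alpha}^+,{<}\kappa_\alpha)$;
\item $r\in\PP(\cS_{e_\gamma})$ if $\gamma>0$, and $r=\emptyset$ if $\gamma=0$.
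\end{itemize}
A \emph{precondition} of length $\ell$ is a triple
\[p=\big\langle s,\ \langle f_\alpha:\gamma\le\alpha<\delta\rangle,\ \langle d_\alpha,A_\alpha,c_\alpha,H_\alpha:\ell\le\alpha<\delta\rangle\big\rangle\]
such that:
\begin{itemize}
\item $s$ is a stem of length $\ell$;
\item $f_\alpha$ is a partial function from $\lambda$ to $\kappa_\alpha$ of size at most $\bk_{\alpha+\omega}$;
\item $d_\alpha$ is an $\alpha$-domain, $A_\alpha\in U_\alpha(d_\alpha)$, and $c_\alpha\in\CC_\alpha\cap d_\alpha$;
\item $H_\alpha$ is a function on $\{e(\mu):\mu\in A_\alpha\}$ with $H_\alpha(e)\in\Col(\lambda_e^+,{<}\kappa_\alpha)$.
\end{itemize}
For a limit $\beta\in(\ell,\delta)$, $p\res\beta$ is the precondition for $\cS\res\beta$ obtained by deleting the coordinates $\alpha\ge\beta$. We call $p$ a \emph{condition} if $p\res\beta\in d_\beta$ for all such $\beta$. The set of conditions is $\PP$.
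\end{defn}

We write $\ell^p,\gamma^p,s^p,r^p,f^p_\alpha$, and so on, for the components of $p$. Stems of length $\ell>0$ lie in $V_{\bk_\ell}$, so there are at most $\bk_\ell$ of them. Since $V_{\bk_\beta}\subseteq d_\beta\prec\fA_\beta$, replacing the stem of a condition by another stem of the same length gives a condition.

\begin{defn}
For stems, $s'\le s$ means that they have the same length and the same points, $r'\le r$, and $c'_\alpha\le c_\alpha$ and $h'_\alpha\le h_\alpha$ for all $\alpha$. If also $r'\le^*r$, we write $s'\le^*s$. (The clauses on $r$ are void when $\gamma=0$.)

For preconditions, $q\le_0p$ means that $s^q\le s^p$, that $f^q_\alpha\supseteq f^p_\alpha$ for all $\alpha$, and that for $\alpha\ge\ell^p$:
\begin{enumerate}
\item $d^q_\alpha\supseteq d^p_\alpha$, and $d^p_\alpha\cap\dom f^q_\alpha=d^p_\alpha\cap\dom f^p_\alpha$;
\item $\mu\res d^p_\alpha\in A^p_\alpha$ for all $\mu\in A^q_\alpha$;
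\item $c^q_\alpha\le c^p_\alpha$, and $H^q_\alpha(e)\le H^p_\alpha(e)$ for all $e\in\dom H^q_\alpha$.
\end{enumerate}
If also $s^q\le^*s^p$, then $q$ is a \emph{direct extension} of $p$, written $q\le^*p$.
\end{defn}

Both relations are transitive. To \emph{enlarge} $d_\alpha$ is to replace it by a bigger domain, to replace $A_\alpha$ by the set of objects whose restrictions lie in $A_\alpha$, and to restrict $H_\alpha$ accordingly. This gives a direct extension. From now on an object is tacitly restricted whenever a smaller domain is called for.

For $\alpha\ge\ell$, the possible values of $(f_\alpha,d_\alpha,A_\alpha,c_\alpha,H_\alpha)$ form a $\bk_\alpha^+$-closed poset. To get a lower bound, take unions of the functions $f_\alpha$ and of the values $H_\alpha(e)$, and a lower bound of the $c_\alpha$. Then take a domain containing this bound and all the $d_\alpha$, and intersect the preimages of the $A_\alpha$.

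\begin{defn}
Let $p$ be a condition. A coordinate $\alpha<\delta$ is \emph{available} for $p$ if $\alpha=\ell^p$ or $\alpha$ is a limit above $\ell^p$. For such $\alpha$ and $\mu\in A_\alpha$, with $e=e(\mu)$, the \emph{one-step extension} $p+\mu$ has length $\alpha+1$ and is defined as follows.
\begin{itemize}
\item If $\alpha=\ell^p$, append $(e,\mu(c_\alpha),H_\alpha(e))$ to the stem.
\item If $\alpha$ is a limit, the new stem is $\langle\mu(p\res\alpha),(e,\mu(c_\alpha),H_\alpha(e))\rangle$, and the other components of $p$ below $\alpha$ are dropped.
\end{itemize}
In both cases $(d_\alpha,A_\alpha,c_\alpha,H_\alpha)$ is dropped, $f_\alpha$ is replaced by
\[f_\alpha\oplus\mu=f_\alpha\cup\mu\res\big((d_\alpha\cap\lambda)\setminus\dom f_\alpha\big),\]
and nothing else changes. We put $q\le p$ if $q\le_0p+\mu_1+\dots+\mu_k$ for some sequence of $k\ge0$ one-step extensions.
\end{defn}

For a limit $\beta<\delta$, the poset $\PP(\cS\res\beta)$, its orders, and the operations introduced in this section are definable over $\fA_\beta$. The same formulas define the corresponding notions for $\cS_e$ over any $\beta$-point $e$. Indeed, for $\alpha<\beta$ the $\alpha$-domains can be read off from the predicate for $U_\alpha$, and the posets attached to $\alpha$-points lie in $V_{\kappa_\alpha}$, where the recursion is absolute. So objects at $\beta$ preserve all these notions. In particular $\mu(p\res\alpha)\in\PP(\cS_e)$ above. Also $p+\mu$ is a condition: for a limit $\beta>\alpha$ we have $\mu\in A_\alpha\subseteq d_\beta$, and $(p+\mu)\res\beta=(p\res\beta)+\mu$.

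Let $m\in[\ell^p,\delta)$ be zero or a successor. An \emph{$m$-sequence} for $p$ is a sequence $\vec\mu$ with $\mu_\alpha\in A^p_\alpha$ for $\max(\ell^p,\lfloor m\rfloor)\le\alpha<m$. It is empty exactly when $m=\ell^p$. Adding its entries in order gives a condition $p+\vec\mu$ of length $m$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item Every precondition has a direct extension with the same stem which is a condition.
\item If $q\le_0p$ are conditions, $\alpha$ is available, and $\mu\in A^q_\alpha$, then $q+\mu\le_0p+\mu$.
\item The relation $\le$ is transitive, and $q\le p$ iff $q\le_0p+\vec\mu$ for some $\ell^q$-sequence $\vec\mu$.
\item If $\alpha$ is available for $p$, then $\{p+\mu:\mu\in A^p_\alpha\}$ is predense below $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Go through the limit ordinals $\beta$ in increasing order, and enlarge $d_\beta$ to contain the part built below $\beta$.

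(2) Clause (1) in the definition of $\le_0$ gives $f^q_\alpha\oplus\mu\supseteq f^p_\alpha\oplus\mu$. Elementarity gives $\mu(c^q_\alpha)\le\mu(c^p_\alpha)$ and, if $\alpha$ is a limit, $\mu(q\res\alpha)\le\mu(p\res\alpha)$. The rest is immediate.

(3) Transitivity follows from (2). Let $q\le_0p+\mu_1+\dots+\mu_k$. If no $\mu_i$ is at a limit coordinate, then these objects form an $\ell^q$-sequence. Otherwise let $\mu_i$ be the last one at a limit coordinate $\beta$, and let $p'=p+\mu_1+\dots+\mu_{i-1}$. Then $p'\res\beta\le p\res\beta$, and $p'$ agrees with $p$ from $\beta$ on. So $p'+\mu_i\le_0p+\mu_i$ by elementarity, and $q\le_0p+\mu_i+\dots+\mu_k$ by (2).

(4) Let $q\le p$. Extending $q$, assume $\ell^q>\alpha$, and write $q\le_0p+\vec\mu$ as in (3). If $\gamma^q\le\alpha$, then the first entry of $\vec\mu$ is at $\alpha$, and we are done. Otherwise the first entry $\nu$ is at $\beta=\gamma^q>\alpha$, and $r^q\le\nu(p\res\beta)$. The measure one set of $\nu(p\res\beta)$ at $\alpha$ is $\nu[A^p_\alpha]$. By induction there are $\mu\in A^p_\alpha$ and $r\le r^q$ with
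\[r\le\nu(p\res\beta)+\nu(\mu)=\nu\big((p+\mu)\res\beta\big).\]
Replacing $r^q$ by $r$ in $q$ gives a common extension of $q$ and $p+\mu$.
\end{proof}

Let $m<\delta$ be a successor. We define recursively when $p$ \emph{reaches} $m$, together with a stem $p|m$ of length $m$. We also define a condition $p[s]$ for each stem $s$ with the same length and points as $p|m$.
\begin{itemize}
\item If $\gamma^p<m\le\ell^p$, then $p$ reaches $m$. Here $p|m$ is the initial segment of $s^p$ of length $m$, and $p[s]$ results from replacing it by $s$.
\item If $m<\gamma^p$ and $r^p$ reaches $m$, then $p$ reaches $m$. Here $p|m=r^p|m$, and $p[s]$ results from replacing $r^p$ by $r^p[s]$.
\end{itemize}

\begin{lemma}\label{factor}
Suppose $p$ reaches $m$. Let $\BS$ be the poset of stems with the same length and points as $p|m$.
\begin{enumerate}
\item If $q\le p$, then $q$ reaches $m$, $q|m\le p|m$, and $q[s']\le p[s]$ whenever $s'\le s$ in $\BS$. If $q\le^*p$, then $q[s]\le^*p[s]$.
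\item The map $q\mapsto(q|m,q[p|m])$ is an isomorphism from $\PP/p$ onto
\[(\BS/(p|m))\times\{q\le p:q|m=p|m\}.\]
\item A $\le^*$-decreasing sequence of at most $\kappa_{m-1}$ conditions $q\le p$ with $q|m=p|m$ has a $\le^*$-lower bound of the same kind.
\end{enumerate}
Also, $(\PP,\le^*)$ is $\bk_0^+$-closed.
\end{lemma}

\begin{proof}
It is enough to prove (1) when $q\le_0p$ and when $q=p+\mu$. In the first case it is immediate if $\gamma^p<m$, and otherwise it follows from the induction hypothesis for $r^q\le r^p$. In the second case $q|m=p|m$ and $q[s]=p[s]+\mu$. This is clear at a nonlimit coordinate. At a limit coordinate it holds because $\mu$ is elementary and fixes $m$, $p|m$ and $s$. Thus (1) holds, and (2) follows, with inverse $(s,u)\mapsto u[s]$.

For (3), all components of the conditions outside $p|m$ come from $\kappa_{m-1}^+$-closed posets, where we use the induction hypothesis for $r$ if $m<\gamma^p$. Take lower bounds componentwise and apply Lemma \ref{basic}(1). The last assertion is proved in the same way.
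\end{proof}

\section{prikry property}\label{prikry}

In this section $\BA$ is an arbitrary $\bk_\delta^+$-closed poset. In $\PP\times\BA$ we put $(q,b)\le^*(p,a)$ if $q\le^*p$ and $b\le a$.

Let $p$ be a precondition, $\vec\mu$ an $m$-sequence for $p$, and $s$ a stem of length $m$. We write $p\langle\vec\mu,s\rangle$ for the following precondition. Its stem is $s$. It has $f_\alpha\oplus\mu_\alpha$ in place of $f_\alpha$ at the coordinates of $\vec\mu$. Its other components are those of $p$. If $p$ is a condition and $s$ has the right points, this is just $(p+\vec\mu)[s]$. A \emph{truncated stem} is a stem of positive length with its last entry $h$ deleted.

\begin{lemma}\label{reduce}
Let $D\subseteq\PP\times\BA$ be open, and let $(p,a)\in\PP\times\BA$. There is $(p^*,a^*)\le^*(p,a)$, with the same stem as $p$, which has the following property. Suppose $(q,b)\in D$, $b\le a^*$, and $q\le_0p^*+\vec\mu$ for an $\ell^q$-sequence $\vec\mu$.
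\begin{enumerate}
\item If $\vec\mu$ is empty, then $(p^*\langle\emptyset,s^q\rangle,a^*)\in D$.
\item If the last entry of $\vec\mu$ is $\mu_\alpha$, and $t$ is the truncation of $s^q$, then
\[\big(p^*\langle\vec\mu,t^\frown H^{p^*}_\alpha(e(\mu_\alpha))\rangle,a^*\big)\in D.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly replace $(p,a)$ by direct extensions with the same stem, allowing preconditions and taking lower bounds at limits. The letters $p,a$ always denote the current values.

First go through the at most $\bk_{\ell^p}$ stems $s$ of length $\ell^p$. Suppose there is $(q,b)\in D$ with $b\le a$, $s^q=s$ and $q\le_0p\langle\emptyset,s\rangle$. Then replace $a$ by $b$, and everything in $p$ except the stem by the corresponding part of $q$. These parts are $\bk_{\ell^p}^+$-closed, so the recursion goes through.

Next comes a stage for each $\alpha\in[\ell^p,\delta)$. During stage $\alpha$, the components $d_\beta,A_\beta,c_\beta$ for $\beta\le\alpha$ do not change. List all pairs $(\vec\mu,t)$, where $\vec\mu$ is an $(\alpha+1)$-sequence and $t$ is a truncated stem of length $\alpha+1$ with last point $e=e(\mu_\alpha)$. There are at most $\lambda_e$ pairs for each $e$, and at most $\kappa_\alpha$ in all. At the step for $(\vec\mu,t)$, ask whether there is $(q,b)\in D$ such that $b\le a$, $s^q=t^\frown h$ for some $h$, and
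\[q\le_0p\langle\vec\mu,t^\frown H_\alpha(e)\rangle.\]
If so, pick one and make these changes:
\begin{itemize}
\item Replace $a$ by $b$, $H_\alpha(e)$ by $h$, and the coordinates above $\alpha$ by those of $q$.
\item If $\beta$ is a coordinate of $\vec\mu$, replace $f_\beta$ by $f^q_\beta$ with the arguments in $d_\beta\setminus\dom f_\beta$ removed.
\item For the other $\beta\in[\lfloor\alpha\rfloor,\alpha]$, which are below $\ell^p$, replace $f_\beta$ by $f^q_\beta$.
\end{itemize}
The result is a direct extension, and for it $p\langle\vec\mu,t^\frown H_\alpha(e)\rangle=q$.

Lower bounds exist during the stage. The poset $\BA$, the coordinates above $\alpha$, and the functions $f_\beta$ for $\beta\ge\lfloor\alpha\rfloor$ are $\kappa_\alpha^+$-closed. Each value $H_\alpha(e)$ changes at most $\lambda_e$ times. Lower bounds exist between stages because $\delta\le\bk_0$. At the end, apply Lemma \ref{basic}(1) to get $(p^*,a^*)$.

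Let $(q,b)$ and $\vec\mu$ be as in the statement. At the step for $s^q$ in case (1), or for $(\vec\mu,t)$ in case (2), the pair $(q,b)$ witnessed a positive answer. So some member of $D$ was picked at that step. The pair displayed in the lemma extends this member, and $D$ is open.
\end{proof}

\begin{thm}\label{prikrythm}
For every $(p,a)\in\PP\times\BA$ and every statement $\varphi$ of the forcing language, some direct extension of $(p,a)$ decides $\varphi$.
\end{thm}

\begin{proof}
Let $D^0$ and $D^1$ be the sets of pairs forcing $\varphi$ and $\neg\varphi$. Apply Lemma \ref{reduce} to $D=D^0\cup D^1$ to get $(p^*,a^*)$. We write $u\in D^i$ for $(u,a^*)\in D^i$, and $\ell$ for $\ell^p$. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $u$ have length $m>0$. If $s^u$ forces, in the poset of stems with its points, that $u[s]\in D^i$ for some $s\in\dot G$, then $u\in D^i$.
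\end{itemize}
Indeed, given $v\le u$, pick $s'\le v|m$ below such an $s$. By Lemma \ref{factor}, $v[s']$ extends both $v$ and $u[s]$.

\smallskip
\noindent\textbf{Step 1: the stem.}
Suppose $\ell>0$. The poset of stems with the points of $s^p$ is a finite product of $\bk_{\gamma^p}^+$-closed posets, multiplied by $\PP(\cS_{e_{\gamma^p}})$ if $\gamma^p>0$. By induction there is $s^*\le^*s^p$ which decides, for both $i$, the statement ``$p^*[s]\in D^i$ for some $s\in\dot G$''. If one decision is positive, we are done by $(\dagger)$. Otherwise put $p'=p^*[s^*]$. By Lemma \ref{reduce}(1):
\begin{itemize}
\item[$(\ddagger)$] No $(q,b)\le(p',a^*)$ with $\ell^q=\ell$ belongs to $D$.
\end{itemize}
If $\ell=0$, put $p'=p^*$. Extensions of length $0$ are direct, so we may assume $(\ddagger)$ in this case too. We shall derive a contradiction.

\smallskip
\noindent\textbf{Step 2: integration.}
Let $\vec\mu$ be an $(\alpha+1)$-sequence for $p^*$, and let $t$ be a truncated stem with last point $e=e(\mu_\alpha)$. Call $(\vec\mu,t)$ \emph{$i$-good} if $p^*\langle\vec\mu,t^\frown H^{p^*}_\alpha(e)\rangle\in D^i$. We extend $p'$ directly in stages $\alpha\in[\ell,\delta)$. We take lower bounds at limits and apply Lemma \ref{basic}(1) after each stage. Below, $d_\alpha,A_\alpha,c_\alpha$ belong to the current $p'$.

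Suppose $\alpha$ is a limit. For $\mu\in A_\alpha$ and $e=e(\mu)$, let $\varphi^i_\mu$ be the statement
\[\text{``there is }(r,c)\in\dot G\text{ such that }(\mu,\langle r,e,c\rangle)\text{ is $i$-good''}\]
in the forcing language of $\PP(\cS_e)\times\CC_e$. By induction, there is
\[(r_\mu,c_\mu)\le^*(\mu(p'\res\alpha),\mu(c_\alpha))\]
which decides $\varphi^0_\mu$ and $\varphi^1_\mu$. By (S3) there is $(r,c)$ with $\mu(r,c)=(r_\mu,c_\mu)$ almost everywhere. By elementarity $r\le^*p'\res\alpha$ and $c\le c_\alpha$. Replace $p'\res\alpha$ by $r$ and $c_\alpha$ by $c$, and enlarge $d_\alpha$ to contain both. Shrink $A_\alpha$ so that the equation holds everywhere and the two decisions do not depend on $\mu$.

Suppose $\alpha$ is not a limit. Go through the at most $\bk_\alpha$ pairs $(\vec\nu,s)$, where $\vec\nu$ is an $\alpha$-sequence for $p^*$ and $s$ is a stem of length $\alpha$. There are two alternatives for each pair.
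\begin{enumerate}
\item[(a)] For almost all $\mu\in A_\alpha$ there are $i<2$ and $c_\mu\le\mu(c_\alpha)$ such that the pair $(\vec\nu{}^\frown\mu,\,s^\frown(e(\mu),c_\mu))$ is $i$-good. We may assume that $i$ is constant. Use (S3) to extend $c_\alpha$, enlarge $d_\alpha$, and shrink $A_\alpha$, so that $\mu(c_\alpha)=c_\mu$ for all $\mu\in A_\alpha$.
\item[(b)] Otherwise, shrink $A_\alpha$ so that no $\mu\in A_\alpha$ has such $i$ and $c_\mu$.
\end{enumerate}
Only the $\alpha$-th coordinate changes, and it is $\bk_\alpha^+$-closed.

\smallskip
\noindent\textbf{Step 3: the contradiction.}
Let $p^{**}$ be the final condition. Choose $(q,b)\le(p^{**},a^*)$ in $D$ with $\ell^q$ least. By $(\ddagger)$, $\ell^q=\alpha+1$ for some $\alpha\ge\ell$. Write $q\le_0p^{**}+\vec\mu$, and let $t$ be the truncation of $s^q$. By Lemma \ref{reduce}(2), $(\vec\mu,t)$ is $i$-good for some $i$.

Suppose $\alpha$ is a limit. Then $\vec\mu$ consists of one object $\mu$, and $t=\langle r,e,c\rangle$ with $(r,c)\le(r_\mu,c_\mu)$. As $(r,c)$ forces $\varphi^i_\mu$, so does $(r_\mu,c_\mu)$. The decisions are constant, so $(r_{\mu'},c_{\mu'})$ forces $\varphi^i_{\mu'}$ for every $\mu'\in A^{p^{**}}_\alpha$. By $(\dagger)$, each $p^{**}+\mu'$ is in $D^i$. By Lemma \ref{basic}(4), $p^{**}\in D^i$. This contradicts $(\ddagger)$.

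Suppose $\alpha$ is not a limit. Write $\vec\mu=\vec\nu{}^\frown\mu$ and $t=s^\frown(e(\mu),c)$, where $c\le\mu(c^{p^{**}}_\alpha)$. The object $\mu$ shows that (b) did not occur for $(\vec\nu,s)$. So (a) occurred, say with the value $i'$. Let $u=p^{**}\langle\vec\nu,s\rangle$. This is an extension of $p^{**}$ of length $\alpha$. By (a), $u+\mu'\in D^{i'}$ for every $\mu'\in A^{p^{**}}_\alpha$. So $u\in D^{i'}$ by Lemma \ref{basic}(4), contradicting the minimality of $\ell^q$.
\end{proof}

\section{cardinal preservation}\label{preserve}

Let $G$ be $\PP$-generic, and suppose it contains a condition $p_0$ of length $0$. By Lemma \ref{basic}(4), for each successor $m<\delta$, $G$ contains $p_0+\vec\mu$ for some $m$-sequence $\vec\mu$. By Lemma \ref{factor}(2), $G|m=\{q|m:q\in G\text{ reaches }m\}$ generates a generic filter on the corresponding poset of stems.

\begin{lemma}\label{bounded}
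$V[G]$ has no new subsets of $\bk_0$. For each successor $m<\delta$, every subset of $\kappa_{m-1}$ in $V[G]$ belongs to $V[G|m]$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{prikrythm} and the $\bk_0^+$-closure of $\le^*$. For the second, let $\dot X$ name a subset of $\kappa_{m-1}$, and let $p$ reach $m$. List the $\kappa_{m-1}$ pairs $(s,x)$ with $s\le p|m$ and $x<\kappa_{m-1}$. We build a $\le^*$-decreasing sequence of conditions $p_i\le^*p$ with $p_i|m=p|m$, using Lemma \ref{factor}(3) at limits. At the step for $(s,x)$, find $q\le^*p_i[s]$ deciding ``$x\in\dot X$'', and put $p_{i+1}=q[p|m]$.

Let $p^*$ be the final lower bound. For each $x$, the set of $s$ such that $p^*[s]$ decides ``$x\in\dot X$'' is dense below $p|m$. If $p^*\in G$, then by Lemma \ref{factor}(1), $\dot X^G$ is the set of $x$ such that $p^*[s]\Vdash x\in\dot X$ for some $s\in G|m$. Such conditions $p^*$ are dense below $p_0$.
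\end{proof}

A poset \emph{splits at} $\theta$ if it is the product of a poset of size less than $\theta$ and a $\theta$-closed poset.

\begin{lemma}\label{cover}
Let $\BA$ be $\bk_\delta^+$-closed, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\vartheta<\rho=\bk_\delta$.
\item[(b)] $\vartheta=\rho>\bk_\delta$ is regular, $\BA$ splits at $\rho^+$, and so does $\CC_\alpha$ for all large $\alpha<\delta$.
\end{enumerate}
Let $D_x\subseteq\PP\times\BA$ be dense open for $x<\vartheta$. Then every $(p,a)$ has an extension such that each $D_x$ has a subset of size at most $\rho$ which is predense below it.

Consequently, in the extension by $\PP\times\BA$, regular cardinals of $V$ above $\rho$ have cofinality above $\vartheta$. If $|\BA|\le\lambda$ and $\rho<\lambda$, the extension has at most $|\lambda|$ functions from $\vartheta$ to $\lambda$.
\end{lemma}

\begin{proof}
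(a) Extend $p$ so that $\ell^p>0$ and $\bk_{\ell^p}\ge\vartheta$. Apply Lemma \ref{reduce} to the sets $D_x$ one after the other. The stem does not change, so Lemma \ref{factor}(3) provides lower bounds. If $(p^*,a^*)$ is obtained for $D_x$, then every member of $D_x$ below it extends a member of $D_x$ of the form $(p^*\langle\vec\mu,s\rangle,a^*)$. There are at most $\bk_\delta$ of these.

(b) Write $\CC_\delta=\BA$, and for a pair $(q,b)$ write $c^q_\delta=b$. Extend $p$ so that $\CC_\alpha=\mathbb L_\alpha\times\mathbb H_\alpha$ for $\ell^p\le\alpha\le\delta$, where $|\mathbb L_\alpha|\le\rho$ and $\mathbb H_\alpha$ is $\rho^+$-closed. Let $\mathbb H=\prod_{\ell^p\le\alpha\le\delta}\mathbb H_\alpha$, and let $u_0\in\mathbb H$ list the $\mathbb H_\alpha$-components of $(p,a)$.

Say that $(q,b)\le(p,a)$ \emph{obeys} $u\in\mathbb H$ if the $\mathbb H_\alpha$-component of $c^q_\alpha$ is below $u(\alpha)$ whenever $\ell^q\le\alpha\le\delta$. This property passes to extensions. Every $u\le u_0$ is obeyed by some direct extension of $(p,a)$: strengthen the $c_\alpha$, enlarge the domains, and use Lemma \ref{basic}(1).

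We try to build a decreasing sequence $\langle u_i:i<\rho^+\rangle$ in $\mathbb H$, taking lower bounds at limits. Given $u_i$, choose if possible $x_i<\rho$ and $(q_i,b_i)\in D_{x_i}$ obeying $u_i$, which is incompatible with all $(q_k,b_k)$ such that $k<i$ and $x_k=x_i$. Let $u_{i+1}(\alpha)$ be the $\mathbb H_\alpha$-component of $c^{q_i}_\alpha$ for $\alpha\ge\ell^{q_i}$, and $u_i(\alpha)$ for the other $\alpha$. If no choice is possible at some $i<\rho^+$, then each set $\{(q_k,b_k):k<i,\ x_k=x\}$ is predense below any pair obeying $u_i$, and we are done.

Suppose the construction runs for $\rho^+$ steps. The set
\[W_i=\bigcup_\alpha\dom f^{q_i}_\alpha\ \cup\ \bigcup_\alpha(d^{q_i}_\alpha\cap\lambda)\]
has size at most $\bk_\delta$, and $\rho^{\bk_\delta}=\rho$. So we may thin out to $\rho^+$ indices for which the $W_i$ form a $\Delta$-system with root $W$. Each of the following has at most $\rho$ possible values: $x_i$, the stem, the sequence of functions $H_\alpha$, the sequence of $\mathbb L_\alpha$-components, and the sequence of restrictions $f_\alpha\res W$. So there are $k<i$ which agree on all of them.

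Since $(q_i,b_i)$ obeys $u_{k+1}$, we have $c^{q_i}_\alpha\le c^{q_k}_\alpha$ for $\ell^{q_i}\le\alpha\le\delta$. The union $f^{q_i}_\alpha\cup f^{q_k}_\alpha$ is a function. It has no new arguments in $d^{q_k}_\alpha$ compared with $f^{q_k}_\alpha$, and none in $d^{q_i}_\alpha$ compared with $f^{q_i}_\alpha$. Take these unions, take domains containing both given domains, and intersect the preimages of the measure one sets. By Lemma \ref{basic}(1) we get a common extension of $(q_i,b_i)$ and $(q_k,b_k)$. This contradicts $x_i=x_k$.

For the consequences, apply the result to the sets deciding the values of a function on $\vartheta$. Every such function has a name of size at most $\rho$, so its range is covered by a set of size $\rho$ in $V$. Finally $|\PP|\le\lambda=\lambda^\rho$.
\end{proof}

We now describe the collapses that will be used.

\begin{defn}
Let $\nu\ge\eta^+$ be a cardinal, and let $\lambda>\nu^+$ be regular. A \emph{pattern} on $(\nu,\lambda]$ is a set $K$ of at most $\eta$ pairwise disjoint intervals $[\sigma,\tau]$, where $\nu<\sigma<\tau\le\lambda$ and $\sigma,\tau$ are regular. Let $\CC(K)$ be the full support product of the posets $\Col(\sigma,\tau)$ for $[\sigma,\tau]\in K$. A cardinal in $(\nu,\lambda]$ is \emph{spared} if it lies in none of the intervals $(\sigma,\tau]$. A \emph{cut} is a spared cardinal $\rho^+$ with $\rho>\nu$ regular.
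\end{defn}

The poset $\CC(K)\subseteq H(\lambda)$ is $\nu^+$-closed and collapses the cardinals in $(\nu,\lambda]$ which are not spared. It splits at every cut $\rho^+$. Indeed, the factors with $\tau\le\rho$ have a product of size at most $\rho^\eta=\rho$, and the other factors have $\sigma\ge\rho^+$. The largest spared cardinal is $\lambda$ or a left endpoint $\sigma$, so it is regular.

\begin{lemma}\label{spared}
Every spared cardinal is $\nu^+$, a cut, a limit of cuts, or the successor of a singular limit of cuts.
\end{lemma}

\begin{proof}
Let $\theta$ be a spared limit cardinal, and let $\nu<\theta_0<\theta$. If $\theta_0^{++}$ is spared, it is a cut. Otherwise it lies in some $(\sigma,\tau]$ with $\tau<\theta$, and $\tau^+$ is a cut by disjointness. So $\theta$ is a limit of cuts. If $\theta>\nu$ is singular and $\theta^+$ is spared, then $\theta$ is spared, since right endpoints are regular.
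\end{proof}

\section{cardinal arithmetic}\label{arith}

We first show that $\PP$ adds many subsets of $\bk_\delta$. Call $\xi<\lambda$ \emph{free} in $p$ if $\xi\in d_\alpha\setminus\dom f_\alpha$ for all $\alpha\ge\ell^p$. This property passes to extensions.

\begin{lemma}\label{many}
Let $\theta\in(\bk_\delta,\lambda]$ be regular. Then $\PP$ forces that some unbounded subset of $\theta$ injects into the power set of $\bk_\delta$.
\end{lemma}

\begin{proof}
Suppose $q$ and $q'$ are compatible conditions of length $\alpha+1$, that $\xi$ is free in both, and that $\xi\in\dom f^q_\alpha\cap\dom f^{q'}_\alpha$. We claim that $f^q_\alpha(\xi)=f^{q'}_\alpha(\xi)$, by induction on $\delta$. Let $u$ be a common extension. If $\gamma^u=\lfloor\alpha\rfloor$, then $f^u_\alpha$ extends both functions. Otherwise let $\beta=\gamma^u$, and let $\mu,\mu'$ be the objects at $\beta$ which Lemma \ref{basic}(3) gives for $u\le q$ and $u\le q'$. By freeness, $\mu(\xi)=f^u_\beta(\xi)=\mu'(\xi)$. This ordinal is free in $\mu(q\res\beta)$ and in $\mu'(q'\res\beta)$, which have the common extension $r^u$. Their $\alpha$-th functions send it to $f^q_\alpha(\xi)$ and $f^{q'}_\alpha(\xi)$ respectively, because objects at $\beta$ fix $\kappa_\alpha$ pointwise. So the induction hypothesis proves the claim.

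Let $G$ be generic, and let $X$ be the set of $\xi<\theta$ which are free in some member of $G$. Given a condition, any $\xi$ outside the small set $\bigcup_\alpha\dom f_\alpha$ can be made free by enlarging the domains. So $X$ is unbounded in $\theta$. For $\xi\in X$, put
\[Z_\xi=\{(\alpha,f^q_\alpha(\xi)):q\in G,\ \ell^q=\alpha+1,\ \xi\in\dom f^q_\alpha,\ \xi\text{ is free in }q\}.\]
By the claim, $Z_\xi$ is a partial function from $\delta$ to $\bk_\delta$. Given $\xi\ne\xi'$ in $X$, choose $p\in G$ in which both are free. Some $p+\mu$ with $\mu\in A^p_{\ell^p}$ is in $G$. Then $Z_\xi(\ell^p)=\mu(\xi)\ne\mu(\xi')=Z_{\xi'}(\ell^p)$.
\end{proof}

\begin{lemma}\label{limit}
Let $\cS$ be a system of limit length $\delta$ and height $\lambda$, and let $K$ be a pattern on $(\bk_\delta,\lambda]$. Suppose that for each cut $\theta$ of $K$, the poset $\CC_\alpha$ splits at $\theta$ for all large $\alpha<\delta$. Then the following hold after forcing with $\PP(\cS)\times\CC(K)$.
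\begin{enumerate}
\item The cardinals in $(\bk_\delta,\lambda]$ are the spared ones, and the regular ones among them remain regular.
\item $2^\theta=|\lambda|$ whenever $\bk_\delta\le\theta<|\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\bk_\delta$ is singular, Lemma \ref{cover}(a) shows that $\bk_\delta^+$ remains regular. By Lemma \ref{cover}(b), every regular cardinal keeps a cofinality at least as large as each cut below or equal to it. Now use Lemma \ref{spared}, noting that a cofinality is never singular.

(2) Work in the extension. Here $|\lambda|$ is the largest spared cardinal, which is regular. So $2^{\bk_\delta}\ge|\lambda|$ by Lemma \ref{many}. For the upper bound, we first show that $|\lambda|^\theta=|\lambda|$ for every regular $\theta<|\lambda|$. For $\theta<\bk_\delta$ this is Lemma \ref{cover}(a). For $\theta>\bk_\delta$, the next cardinal after $\theta$ is a cut $\rho^+$ by Lemma \ref{spared}, and Lemma \ref{cover}(b) applies, as $\theta\le\rho$. For singular $\theta<|\lambda|$ we get by induction $2^\theta=(2^{<\theta})^{\cf\theta}\le|\lambda|^{\cf\theta}=|\lambda|$.
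\end{proof}

\begin{lemma}\label{nonlimit}
Let $\nu$ be regular, let $K$ be a pattern on $(\nu,\lambda]$, and let $\BS$ be a poset of size at most $\nu$. After forcing with $\BS\times\CC(K)$, the cardinals in $(\nu,\lambda]$ are the spared ones, and $2^\theta=\theta^+$ for all cardinals $\theta\in[\nu,|\lambda|)$.
\end{lemma}

\begin{proof}
Let $\rho^+$ be $\nu^+$ or a cut. The forcing splits at $\rho^+$. By Easton's lemma, all $\rho$-sequences of ordinals lie in an extension by a poset of size at most $\rho$. Hence regular cardinals above $\rho$ keep cofinality above $\rho$. Also, for each $V$-cardinal $\chi\ge\rho$ there are at most $(\chi^\rho)^V\le(\chi^+)^V$ functions from $\rho$ to $\chi$. The first assertion follows by Lemma \ref{spared}.

If $\theta\in[\nu,|\lambda|)$ is regular in the extension, then its successor is one of these $\rho^+$, and $2^\theta\le\rho^+$. If $\theta>\nu$ is singular, then it is a limit of cuts, and by induction a strong limit. So $2^\theta=\theta^{\cf\theta}\le\theta^+$, using some $\rho\in[\cf\theta,\theta)$.
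\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
Fix a filtration $\langle y_\alpha:\alpha<\eta\rangle$ of $\zeta$. Define a continuous increasing sequence $\vec\chi=\langle\chi_i:i\le\zeta\rangle$ with $\chi_0=\kappa$. For Theorem \ref{main}, let $\chi_{i+1}=\chi_i^+$. For Theorem \ref{fixed}, let $\chi_{i+1}$ be the least fixed point above $\chi_i$. In both cases $\lambda=\chi_\zeta^+$.

\smallskip
\noindent\textbf{The patterns.}
Let $K_\alpha=K_\alpha(\vec\chi)$ consist of $[\bk_\alpha^+,\chi_0^+]$ and of the intervals $[\chi_i^+,\chi_{i'}^+]$, where $[i,i')$ ranges over the maximal nonempty intervals of $\zeta$ disjoint from $y_\alpha$. Since $0\in y_\alpha$, this is a pattern on $(\bk_\alpha,\lambda]$.

The cardinals in $(\chi_0^+,\lambda]$ are partitioned into the \emph{pieces} $(\chi_k^+,\chi_{k+1}^+]$ for $k<\zeta$, and the pairs $\{\chi_k,\chi_k^+\}$ for limit $k\le\zeta$. In such a pair, $\chi_k$ is singular. The cardinals spared by $K_\alpha$ are:
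\begin{itemize}
\item $\bk_\alpha^+$;
\item those in the pieces with $k\in y_\alpha$;
\item $\chi_k$ and $\chi_k^+$, where $k$ is a limit and $y_\alpha\cap k$ is unbounded in $k$.
\end{itemize}
So the cuts of $K_\alpha$ are the successors of regular cardinals which lie in a piece with $k\in y_\alpha$. Let $K_\eta$ be the empty pattern on $(\kappa,\lambda]$. As the filtration is continuous and exhausts $\zeta$, we obtain:
\begin{itemize}
\item[$(\star)$] If $\beta\le\eta$ is a limit, then each cut of $K_\beta$ is a cut of $K_\alpha$ for all large $\alpha<\beta$.
\end{itemize}

Since $H(\lambda)\subseteq M_\alpha$, the model $M_\alpha$ contains $\vec\chi$ and computes the posets $\CC(K_\beta)$, $\beta\le\alpha$, correctly. Let $\cS$ be the system given by Lemma \ref{exists} for $\CC_\alpha=\CC(K_\alpha)$. By the last assertion of that lemma, for almost all objects at $\alpha$ the point $e$ comes with a sequence $\vec\chi^{\,e}$ such that:
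\begin{itemize}
\item $\chi^e_0>\bk_\alpha$ is a cardinal, $\vec\chi^{\,e}$ obeys the same recursion as $\vec\chi$, and $\lambda_e=(\chi^e_\zeta)^+$;
\item $\CC_e=\CC(K_\alpha(\vec\chi^{\,e}))$, and the posets of $\cS_e$ are the $\CC(K_\beta(\vec\chi^{\,e}))$ for $\beta<\alpha$.
\end{itemize}
The description of the spared cardinals, and $(\star)$ for $\beta\le\alpha$, hold equally for $\vec\chi^{\,e}$. Fix a condition $p_0$ of length $0$ all of whose objects are of this kind, and let $G\ni p_0$ be generic for $\PP(\cS)$.

\smallskip
\noindent\textbf{Below $\kappa$.}
By Lemma \ref{bounded}, no subsets of $\eta^+$ are added. Fix $\alpha<\eta$, and let $e$ be the last point of $G|(\alpha+1)$. It is the point of an object in $A^{p_0}_\alpha$. By Lemma \ref{bounded}, $V[G]$ and $V[G|(\alpha+1)]$ have the same subsets of $\kappa_\alpha$. The latter model is an extension by $\mathbb R\times\Col(\lambda_e^+,{<}\kappa_\alpha)$, where
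\[\mathbb R=\begin{cases}\PP(\cS_e)\times\CC_e&\text{if $\alpha$ is a limit,}\\ \BS\times\CC_e\text{ for some $\BS$ with }|\BS|\le\bk_\alpha&\text{otherwise.}\end{cases}\]
We have $|\mathbb R|\le\lambda_e$. By Easton's lemma, the L\'evy collapse adds no $\lambda_e$-sequences to the extension by $\mathbb R$. The cardinals in $(\lambda_e,\kappa_\alpha]$ are $\lambda_e^+$ and $\kappa_\alpha$, and we have $2^{|\lambda_e|}=\lambda_e^+$ and $2^{\lambda_e^+}=\kappa_\alpha$.

Apply to $\mathbb R$ Lemma \ref{limit} and $(\star)$ if $\alpha$ is a limit, and Lemma \ref{nonlimit} otherwise. We conclude that in $V[G]$:
\begin{enumerate}
\item[(i)] The cardinals in $(\bk_\alpha,\kappa_\alpha]$ are those spared by $K_\alpha(\vec\chi^{\,e})$, together with $\lambda_e^+$ and $\kappa_\alpha$.
\item[(ii)] For a cardinal $\theta\in[\bk_\alpha,\kappa_\alpha)$, we have $2^\theta=|\lambda_e|$ if $\alpha$ is a limit and $\theta<|\lambda_e|$, and $2^\theta=\theta^+$ otherwise.
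\end{enumerate}
In particular $\bk_\beta$ is a strong limit cardinal for every limit $\beta\le\eta$.

\smallskip
\noindent\textbf{Above $\kappa$.}
Apply Lemma \ref{limit} to $\cS$ and $K_\eta$, using $(\star)$. All cardinals and cofinalities in $(\kappa,\lambda]$ are preserved, and $2^\theta=\lambda$ for $\kappa\le\theta<\lambda$. Since $|\PP(\cS)|\le\lambda$, larger cardinals and cofinalities are preserved, and GCH holds from $\lambda$ on.

\smallskip
\noindent\textbf{Theorem \ref{main}.}
Here the $k$-th piece consists of the single cardinal $(\chi^e_k)^{++}$. Put $\xi=\ot(y_\alpha\cap k)$, and argue by induction on $k$ using (i). If $k\in y_\alpha$, then $(\chi^e_k)^{++}$ becomes $\bk_\alpha^{+\xi+2}$. If $k$ is a limit point of $y_\alpha$, then $\chi^e_k$ and $(\chi^e_k)^+$ become $\bk_\alpha^{+\xi}$ and $\bk_\alpha^{+\xi+1}$. Hence in $V[G]$,
\[|\lambda_e|=\bk_\alpha^{+\ot(y_\alpha)+1}\qquad\text{and}\qquad\kappa_\alpha=\bk_\alpha^{+\ot(y_\alpha)+3}.\]
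Since $\ot(y_\alpha)<\eta$ and $\eta$ is regular, $\kappa=\eta^{+\eta}$. Clauses (1)--(3) now follow from (ii) and the preceding paragraph.

\smallskip
\noindent\textbf{Theorem \ref{fixed}.}
A fixed point of $V[G]$ is a fixed point of $V$. By (i), one that lies in $(\bk_\alpha,\kappa_\alpha]$ must be $\chi^e_{k+1}$ with $k\in y_\alpha$, or $\chi^e_k$ with $k$ a limit point of $y_\alpha$. So there are fewer than $\eta$ of them. There is at least one, namely $\chi^e_1$, because the piece with $k=0$ is spared and contains $\chi^e_1$ many cardinals below $\chi^e_1$. Thus the fixed points in $(\eta,\kappa)$ have order type $\eta$ and are cofinal in $\kappa$. Finally, $2^\kappa=\lambda=\chi^+$, and the fixed points above $\kappa$ are the same in $V$ and $V[G]$.
\end{proof}

\begin{rmk}\label{optimal}
Let $\eta=\omega_1$. In the model of Theorem \ref{main}, $\bk_\beta=\aleph_\beta$ for club many $\beta$. We compare this model with two known results; see \cite[Chapter 24]{Jech}. Suppose $\aleph_{\omega_1}$ is a strong limit, and define $g:\omega_1\to\omega_1$ by $2^{\aleph_\beta}=\aleph_{\beta+g(\beta)}$. Let $\|g\|$ be the rank of $g$ modulo the nonstationary ideal.
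\begin{itemize}
\item Galvin and Hajnal \cite{GH} proved that $2^{\aleph_{\omega_1}}\le\aleph_{\omega_1+\|g\|}$. If $g(\beta)\le\ot(y_\beta)$ on a stationary set, then $\|g\|\le\zeta$. So $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+\zeta+1}$ implies $g(\beta)\ge\ot(y_\beta)+1$ on a club. Our model has equality on a club.
\item Chang's Conjecture implies $2^{\aleph_{\omega_1}}<\aleph_{\omega_2}$ \cite{Magidor}, and it is preserved by extensions that add no subsets of $\omega_2$. So over a ground model of Chang's Conjecture, clause (1) of Theorem \ref{main} cannot be achieved by such an extension for any $\zeta\ge\omega_2$.
\end{itemize}
By K\"onig's theorem, a value of $2^{\aleph_{\omega_1}}$ below $\aleph_{\omega_2}$ must be a successor cardinal. Hence Theorem \ref{main} realizes every failure of SCH at $\aleph_{\omega_1}$ with $2^{\aleph_{\omega_1}}<\aleph_{\omega_2}$, as far as the value of this power is concerned. It does not bear on whether $2^{\aleph_{\omega_1}}>\aleph_{\omega_2}$ is consistent for a strong limit $\aleph_{\omega_1}$.
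\end{rmk}

\begin{rmk}
If $\zeta<\eta$, we may take $y_\alpha=\zeta$ for all $\alpha$. Then $\CC_\alpha=\Col(\bk_\alpha^+,\kappa^+)$ has size $\kappa^+$, and the $\Delta$-system argument in Lemma \ref{cover}(b) shows that the forcing is $\kappa^{++}$-c.c., as in \cite{Jir}. For $\zeta=1$ and $\eta=\omega_1$, GCH fails in our model exactly at the cardinals $\aleph_\beta$ with $\beta\le\omega_1$ a limit.
\end{rmk}

\end{document}
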